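\documentclass[onecolumn,amsmath,amssymb,nofootinbib,11pt,a4paper]{revtex4}
\usepackage[T1]{fontenc}

\begin{document}

\title{Exact Comparison of Hotspot Signals from Magnetic Reconnection in the Plunging and Circular Orbit Regions of a Kerr Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray tracing of a few configurations has suggested that the hotspot signal of Comisso-Asenjo energy extraction is weaker for plunging plasma than for plasma on circular orbits. We compare the two flows analytically, for all spins up to $a=0.998$, all magnetizations and all field angles $0\le\xi\le\pi/2$, and show that this weakness is not a property of the plunging region. First, every negative-energy light curve produced by the circular flow is reproduced exactly by the plunging flow at a strictly lower magnetization. This holds for any observer, hotspot size and image order. Second, at equal magnetization and field angle, the primary image of a compact decelerated hotspot seen face-on has a strictly higher peak in the plunging flow, wherever the circular orbit is bound. The two competing hotspots are dimmer at the reconnection point. Finally, we obtain a necessary and sufficient test of negative energy from the motion of the face-on image, valid for both flows.
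\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale imaging of Sgr A* \cite{EHT} and astrometry of its near-infrared flares \cite{GRAVITY} have made compact emitting regions near a black hole a subject of observation. Such regions are commonly modeled as hotspots, following the classic calculation for an orbiting star \cite{CB}. Analytic results exist for the light emitted by circular orbiters \cite{GHL} and by sources plunging from the innermost stable circular orbit (ISCO) \cite{IKO}. The polarization of inspiraling hotspots has also been studied \cite{RGC}.

Magnetic reconnection can both create hotspots and trigger the Penrose process \cite{Penrose,KA}. In the Comisso-Asenjo mechanism \cite{CA}, a current sheet in the ergosphere ejects an accelerated and a decelerated plasmoid, and the latter may carry negative energy. Ref.~\cite{CHLS} carried this mechanism into the plunging region. Parameter surveys found the plunging flow more favorable for energy extraction than the circular flow \cite{SYC}, and the escape of the accelerated plasmoid was recently mapped in Ref.~\cite{YS}. On the imaging side, Zhao et al.~\cite{Zhao} found a weak first flare from the primary image of the negative-energy plasmoid and proposed it as a signature of the Penrose process. Zeng, Hong and Wang \cite{ZHW} repeated the calculation for a plunging current sheet at $(a,r_X)=(0.94,1.6)$ and $(0.99,1.3)$, where $r_X$ is the radius of the X-point. They found a weaker signal than for a circular sheet at the same radius, and recommended the circular orbit region for observations. Later work considered flares from secondary images in Horndeski gravity \cite{WHLM} and thermal synchrotron flares in the plunging region \cite{ZCG}. These imaging studies are numerical, and we know of no general comparison of the signals from the two flows.

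Here we give such a comparison within the reconnection model of Ref.~\cite{ZHW}. It favors the plunging region in two senses. Every decelerated plasmoid of negative energy ejected by the circular flow has an exact twin in the plunging flow, and the twin needs less magnetization. At equal reconnection parameters, a compact decelerated hotspot seen face-on is brighter in the plunging flow. For the two configurations of Ref.~\cite{ZHW}, its peak flux is larger by factors of at least $1.35$ and $1.29$. We also replace the first flare, which can be absent even when energy is extracted \cite{Zhao,ZHW}, by an exact criterion.

Section II sets up the reconnection process and proves two inequalities between the bulk flows. Section III derives the flux of a compact hotspot and the lensing bounds that we need. Section IV contains the observational results, and Section V discusses their scope. We use $c=G=M=1$ and $0<a<1$. All quoted numbers are evaluations of closed formulas.

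\section{Magnetic Reconnection in the Plunging and Circular Orbit Regions of a Kerr Black Hole}

\subsection{Overview of the process}

On the equatorial plane, in Boyer-Lindquist coordinates, define
\begin{equation}
\Delta=r^2-2r+a^2,\quad A=r^4+a^2r^2+2a^2r,\quad g_{rr}=\frac{r^2}{\Delta},\quad g_{\phi\phi}=\frac{A}{r^2}.
\end{equation}
The lapse, frame-dragging frequency and shift are $\alpha=r\sqrt{\Delta/A}$, $\omega=2ar/A$ and $\beta=\omega\sqrt{g_{\phi\phi}}/\alpha$. The horizon is at $r_h=1+\sqrt{1-a^2}$ and the ergosphere ends at $r=2$. An equatorial four-velocity with components $(\hat u^0,\hat u^r,\hat u^\phi)$ in the frame of the zero angular momentum observer (ZAMO) has
\begin{equation}
u^t=\hat u^0/\alpha,\qquad L=\sqrt{g_{\phi\phi}}\,\hat u^\phi,\qquad E=\alpha(\hat u^0+\beta\hat u^\phi).\label{EL}
\end{equation}
With $X=L-aE$, the corresponding geodesic obeys
\begin{equation}
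(u^r)^2=E^2-1+\frac2r-\frac{L^2+a^2(1-E^2)}{r^2}+\frac{2X^2}{r^3}.\label{pot}
\end{equation}

Let $r_{ph}<r_{mb}<r_I$ be the radii of the prograde photon orbit, the marginally bound orbit and the ISCO, where $r_{mb}=(1+\sqrt{1-a})^2$ \cite{BPT}. Both flows exist at an X-point in the ergosphere when
\begin{equation}
r_{ph}<r_X<\min(2,r_I),\label{range}
\end{equation}
which we assume whenever we compare them. We label the circular and plunging flows by $c$ and $p$, and write their ZAMO four-velocities as
\begin{equation}
\hat U=(\Gamma,-W\sin\psi,W\cos\psi),\qquad \Gamma=\sqrt{1+W^2},\qquad v=W/\Gamma .
\end{equation}
The circular flow has $\psi=0$ and $W_c=L_c/\sqrt{g_{\phi\phi}}$. The plunging flow keeps the ISCO values $E_I$ and $L_I$, so that \cite{MB}
\begin{equation}
\ell\equiv W_p\cos\psi=\frac{L_I}{\sqrt{g_{\phi\phi}}},\qquad
\rho\equiv W_p\sin\psi=\frac{r}{\sqrt\Delta}\sqrt{\frac{2}{3r_I}}\left(\frac{r_I}{r}-1\right)^{3/2}.
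\end{equation}

In the fluid frame, the two plasmoids leave in opposite directions with Lorentz factor $\gamma=\sqrt{1+\sigma}$ and speed $v_{out}=\sqrt{\sigma/(1+\sigma)}$, where $\sigma$ is the magnetization. Let $\xi$ be the field angle, and put $x=v_{out}\cos\xi$ and $y=v_{out}\sin\xi$. The ejection velocities are \cite{CHLS,ZHW}
\begin{equation}
\begin{aligned}
\hat u^0_\pm&=\gamma(\Gamma\pm xW),\\
\hat u^r_\pm&=\gamma\left[-(W\pm x\Gamma)\sin\psi\pm y\cos\psi\right],\\
\hat u^\phi_\pm&=\gamma\left[(W\pm x\Gamma)\cos\psi\pm y\sin\psi\right].
\end{aligned}\label{eject}
\end{equation}
In particular, $u_++u_-=2\gamma U$. After ejection the plasmoids follow geodesics. We take $0\le\xi\le\pi/2$, which includes all angles used in Ref.~\cite{ZHW}.\footnote{Ref.~\cite{Zhao} defines $\xi$ with the opposite sign. For the circular flow the energies are even in $\xi$ but the fluxes are not, so one convention must be used for both flows.}

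For a relativistically hot plasma, the energies at infinity per unit enthalpy are $\varepsilon_\pm=E_\pm-\alpha/(4\hat u^0_\pm)$. Energy is extracted if $\varepsilon_-<0$, $\varepsilon_+>0$ and the accelerated plasmoid escapes. Since $\hat u^0\ge1$, Eq.~\eqref{EL} gives
\begin{equation}
\varepsilon_-<0\quad\Longrightarrow\quad \hat u^\phi_-<-\frac{3\hat u^0_-}{4\beta}<0.\label{retro}
\end{equation}

\subsection{Comparison of the bulk flows}

Our results rest on two inequalities, valid in the range \eqref{range}:
\begin{align}
W_p&<W_c &&\text{if } a\le0.998,\label{slow}\\
\Gamma_c-\Gamma_p&<0.807\,\rho &&\text{if } r\ge r_{mb}.\label{gap}
\end{align}
The first says that the plunging flow is the slower one, for all spins up to the Thorne limit \cite{Thorne}. The second bounds its deficit in Lorentz factor by its radial velocity.

To prove them, put $z=\sqrt r$, $h=z^3-3z+2a$ and $\kappa=(z-a)/\sqrt\Delta$. Then $zh=(1-\kappa^2)\Delta$, which is positive outside $r_{ph}$. The standard circular orbit formulas \cite{BPT,Chandra} can be written as
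\begin{equation}
\frac{X_c^2}{r^2}=\frac{(z-a)^2}{zh}=\frac{\kappa^2}{1-\kappa^2},\quad
E_c^2=1-\frac1r+\frac{X_c^2}{r^3},\quad
L_c^2=r-\frac{a^2}{r}+\left(r+\frac{a^2}{3r}\right)\frac{3X_c^2}{r^2}.\label{circ}
\end{equation}
Thus $r\ge r_{mb}$ is equivalent to each of $E_c\le1$, $X_c\le r$ and $\kappa^2\le1/2$. The function
\begin{equation}
f(z)=4(z-a)^2-\Delta=-z^4+6z^2-8az+3a^2
\end{equation}
vanishes at $z_I=\sqrt{r_I}$ and satisfies $f'=-4h$. Hence $\kappa^2>1/4$ inside the ISCO. Moreover $3X_c^2/r^2=1+f/(zh)$, so $3X_I^2=r_I^2$ and $E_I^2=1-2/(3r_I)$.

Write $d=z_I-z=z\zeta$ and $K=r_I/r=(1+\zeta)^2$. Integrating $f'$ gives $f=4hd+6(r-1)d^2+4zd^3+d^4$. We therefore have the exact expressions
\begin{align}
S&\equiv\frac{3(X_c^2-X_I^2)}{r^2}=\frac{r\zeta^2\left[12(1-a/z)+\zeta(4+\zeta)(3-2a/z)\right]}{(1-\kappa^2)\Delta},\label{S}\\
\rho^2&=\frac{2r\zeta^3(2+\zeta)^3}{3\Delta(1+\zeta)^2},\label{rho}\\
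L_c^2-L_I^2&=\left(r+\frac{a^2}{3r}\right)S+(K-1)^2\left(r+\frac{a^2(K+2)}{3rK}\right).\label{dL}
\end{align}

\emph{Proof of \eqref{slow}.} For $1<r\le2$,
\[
g_{\phi\phi}-3r-a^2/r\le(r-1)(r^2-2r-1)/r<0 .
\]
Equation \eqref{dL} then gives $W_c^2-W_p^2>S/3-\rho^2$. We have $3-2a/z\ge1$. Also $(2+\zeta)^3\le8(1+\zeta)^2$, because $\zeta<\sqrt6-1$. By \eqref{S} and \eqref{rho}, the inequality $S\ge3\rho^2$ thus follows from
\begin{equation}
(3-4\kappa^2)\,d\le3(z-a).\label{suff}
\end{equation}

Let $e=\sqrt{1-a}\ge\sqrt{0.002}$ and $D=\sqrt{r_{mb}}-a=e+e^2$. At $z_*=a+\frac52D$ we have $z_*^2-1\ge5e+9.25e^2$. Using $\Delta=(r-1)^2-e^2(2-e^2)$, we find
\[
-f(z_*)/e^2\ge(5+9.25e)^2-2+e^2-25(1+e)^2=42.5e+61.5625e^2-2>0 .
\]
Since $f$ decreases outside the photon orbit, it follows that $z_I-a<\frac52D$.

If $r\ge r_{mb}$, then $z-a\ge D$, so $d<\frac32(z-a)$. Together with $3-4\kappa^2<2$, this gives \eqref{suff}. If $r<r_{mb}$, then $3-4\kappa^2<1$. The condition $h=(z-1)^2(z+2)-2e^2>0$ gives $z-1>e/\sqrt2$, so $z-a>D/\sqrt2>\frac58D$. Hence $d<3(z-a)$, and \eqref{suff} holds again.

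\emph{Proof of \eqref{gap}.} Now $\kappa^2\le1/2$, and $(z-1)^2\ge1-a$ gives $a/z\ge2-z>2-\sqrt2$. Write
\[
Y\equiv X_c^2/X_I^2-1=S/K^2=Y_1+Y_2,
\]
where $Y_1$ and $Y_2$ come from the two terms in the bracket of \eqref{S}. Using $\kappa/(1-\kappa^2)\le\sqrt2$ and $(2+\zeta)^2\ge4(1+\zeta)$, we obtain
\begin{align}
\frac{Y_1^2}{\rho^2}&\le\frac{432\,\zeta}{(2+\zeta)^3(1+\zeta)^6}\le\frac{54\,\zeta}{(1+\zeta)^{15/2}}\le\frac{108}{13}\left(\frac{13}{15}\right)^{15/2}<2.85,\\
\frac{Y_2}{\rho^2}&=\frac{3(4+\zeta)(3-2a/z)}{2(1-\kappa^2)(2+\zeta)^3(1+\zeta)^2}\le\frac32(2\sqrt2-1)<2.75 .
\end{align}
The maximum in the first line is at $\zeta=2/13$. Thus $Y\le1.7\rho+(1.7\rho)^2$, which implies $Y/(1+Y)\le1.7\rho$.

Along the family of circular orbits, $dE=\Omega\,dL$, where $\Omega$ is the angular velocity. Therefore $d(X/L)/dL=a(E-\Omega L)/L^2>0$. Since $L$ grows inward from the ISCO, $L_c/L_I<X_c/X_I$, and so
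\begin{equation}
\Gamma_c^2-\Gamma_p^2=W_c^2\left(1-\frac{L_I^2}{L_c^2}\right)-\rho^2<1.7\rho W_c^2-\rho^2 .
\end{equation}
Finally, $L_c=X_c+aE_c\le r+a$ and $g_{\phi\phi}\ge r^2+2a^2\ge\frac23(r+a)^2$. Hence $W_c^2\le3/2$ and $W_c^2/\Gamma_c\le3/\sqrt{10}$. Because $0.85\cdot3/\sqrt{10}<0.807$, we get $\Gamma_p^2>(\Gamma_c-0.807\rho)^2$, which proves \eqref{gap}.

\section{Hotspot Model and Imaging Technique}

As in Refs.~\cite{Zhao,ZHW}, each hotspot is transparent and radiates isotropically with a flat spectrum. Its emissivity $J$ is a Gaussian of width $s$ that does not depend on $\sigma$, $\xi$ or the bulk flow. Section IV\,A needs nothing more. Elsewhere we place the observer at infinity and take the compact limit $s\to0$. By the primary image we mean the rays that do not cross the equatorial plane after emission.

Let $g$ be the ratio of observed to emitted frequency. The observed intensity is $\int g^3J\,dl$, where $dl$ is the path length in the rest frame. Integration over the screen gives a flux proportional to $g^3\mu\int J\,dV_{rest}$. Here $\mu$ is the ratio of the cross sections of the ray bundle at the screen and at the source, and it does not depend on the source velocity. If the width is fixed in the rest frame, the volume integral is constant. If it is fixed in the Cartesian coordinates built from $(r,\theta,\phi)$, the integral is proportional to $u^t$, because $dV_{rest}=u^tr^2dr\,d\theta\,d\phi$ on the equator. We cover both conventions by writing
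\begin{equation}
F=F_0\,(u^t)^m g^3\mu,\qquad m=0\text{ or }1 .\label{flux}
\end{equation}

\subsection{The face-on image}

A photon of unit energy that reaches the axis has zero angular momentum. If its Carter constant is $q^2$, it arrives at screen radius $b=\sqrt{q^2+a^2}$. Its radial and polar potentials are $A-\Delta q^2$ and $q^2+a^2\cos^2\theta$ \cite{Carter,GL}. Define
\begin{equation}
V=\frac{\Delta}{A}=\frac{\alpha^2}{r^2},\qquad \frac1V=r^2+2r+\frac{4r^2}{\Delta}.\label{V}
\end{equation}
Everywhere outside the horizon, $V\le(r-1)^2/r^4\le1/16$. For $r\le2$ we have $r-a^2\ge\Delta$ and $Z\equiv r^2/\Delta\ge4$, so
\begin{equation}
\frac{rV'}{V}=\frac{8Z(r-a^2)/\Delta-2r^2-2r}{4Z+r^2+2r}\ge\frac{8Z-12}{4Z+8}\ge\frac56 .\label{Vp}
\end{equation}
In particular $V\le V(2)\le1/24$ in the ergosphere, and an ingoing photon of this family cannot turn around there.

The primary ray from radius $r\le2$ is therefore outgoing. It is fixed by equating the radial and polar Mino times,
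\begin{equation}
\mathcal I(r,q)\equiv\int_r^\infty\frac{dr'}{\sqrt{A(1-q^2V)}}=\int_0^{\pi/2}\frac{d\theta}{\sqrt{q^2+a^2\cos^2\theta}}\equiv\mathcal G(q).\label{lens}
\end{equation}
The difference $\mathcal I-\mathcal G$ increases with $q$ and decreases with $r$. At $q=1$ it is negative, since $\mathcal I\le4/\sqrt{15}<\pi/\sqrt8\le\mathcal G$. At $q=3$, change variable to $1/r'$. The mean of $(A-9\Delta)/r'^4$ over $0\le1/r'\le1/2$ is $13/16+a^2/30<0.85$. Jensen's inequality then gives $\mathcal I>1/(2\sqrt{0.85})>\pi/6\ge\mathcal G$. Thus \eqref{lens} has a unique solution $q(r)$, which is increasing and satisfies $1<q<3$.

The radial direction cosine of the ray in the ZAMO frame is $n=\sqrt{1-q^2V}$, a decreasing function of $r$. The redshift factor is
\begin{equation}
\alpha/g=\hat u^0-n\,\hat u^r.\label{g}
\end{equation}
Neighboring rays meet the equator at points separated along $\partial_\phi$ and, up to a multiple of $\partial_\phi$, along $\partial_r+k_r\partial_t$. Here $k_r=n\sqrt{g_{rr}}/\alpha$ is the radial photon momentum. The Gram determinant of these two vectors is $g_{\phi\phi}g_{rr}(1-n^2)=q^2$. The cross section is thus $q\,dr\,d\phi$ at the source and $b\,db\,d\phi=q\,dq\,d\phi$ on the screen. Differentiating \eqref{lens}, we find
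\begin{equation}
\mu=\frac{dq}{dr}=\frac{1}{n\sqrt A\,H},\qquad H=\mathcal I_q+|\mathcal G_q|,\label{mu}
\end{equation}
where subscripts denote partial derivatives.

\subsection{Two lensing bounds}

We need the following two facts:
\begin{align}
&n>0.808 &&\text{for } r_h<r\le\min(2,r_I),\label{nb}\\
&\alpha^4\mu\ \text{increases strictly with } r &&\text{for } r_h<r\le2.\label{mono}
\end{align}

For the first, $r\le r_I$ implies $a\le z(4-\sqrt{3r-2})/3$, the right side being the spin whose ISCO lies at $r$. Since $\sqrt{3r-2}\ge r$ on $[1,2]$, we get $\Delta\le r(r-1)(r+2)/9\le\frac49r(r-1)$. By \eqref{V}, $1/V\ge r^2+2r+9r/(r-1)$. This function decreases on $(1,2]$ and equals $26$ at $r=2$. Hence $n^2>17/26$, which gives \eqref{nb}.

For the second, write
\begin{equation}
\alpha^4\mu=\frac{r^2}{\sqrt A}\cdot\frac1n\cdot\frac{r^2V^2}{H}.
\end{equation}
The first two factors increase, so it suffices to treat the third. The ratio of the integrands of $q\mathcal I_{qq}$ and $\mathcal I_q$ is $(1+2q^2V)/(1-q^2V)\le34/7$. Also $\mathcal I_{qr}<0$, and $\mathcal G_{qq}>0$ because $q>1$. Using $H^2\ge4\mathcal I_q|\mathcal G_q|$, we obtain
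\begin{equation}
\frac1H\frac{dH}{dr}\le\frac{\mu\,\mathcal I_{qq}}{H}\le\frac{34}{7}\,\frac{\mathcal I_q}{qn\sqrt A\,H^2}\le\frac{17}{14\,n\sqrt A\,q|\mathcal G_q|}.
\end{equation}
Next, $q|\mathcal G_q|\ge\mathcal G/2=\mathcal I/2\ge r/(2\sqrt A)$, where the last step uses the growth of $r^2/\sqrt A$. With $n^2\ge1-9/24$, this yields $d\ln H/d\ln r\le17/(7n)<3.1$. On the other hand, \eqref{Vp} gives $d\ln(r^2V^2)/d\ln r\ge11/3$. This proves \eqref{mono}.

\section{Observational Results}

In Sections IV\,A and IV\,B, let $a\le0.998$ and let $r_X$ lie in the range \eqref{range}. We start from any event in the circular flow with $0\le\xi\le\pi/2$ and $\varepsilon_-<0$.

\subsection{The same signal at lower magnetization}

Our first result is the following. \emph{There is an event in the plunging flow at the same X-point, with magnetization $\sigma'<\sigma$ and some angle $0<\xi'<\pi$, whose decelerated plasmoid has the same worldline and the same $\varepsilon_-$. The images and light curves of the two decelerated plasmoids coincide for every observer, every width $s$ and every image order.}

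Let $\hat u$ be the velocity of the decelerated plasmoid in the circular event. By \eqref{eject} and \eqref{retro}, $\hat u^r\le0$ and $\hat u^\phi<0$. Define $\sigma'$ and $\xi'$ by boosting $\hat u$ to the frame of the plunging flow:
\begin{equation}
\begin{aligned}
\gamma'=\sqrt{1+\sigma'}&=\Gamma_p\hat u^0+\rho\,\hat u^r-\ell\,\hat u^\phi,\\
\sqrt{\sigma'}\sin\xi'&=-\hat u^r\cos\psi-\hat u^\phi\sin\psi>0,\\
\sqrt{\sigma'}\cos\xi'&=W_p\hat u^0+\Gamma_p(\hat u^r\sin\psi-\hat u^\phi\cos\psi).
\end{aligned}\label{twin}
\end{equation}
These equations invert \eqref{eject}. The plunging event therefore ejects its decelerated plasmoid with the same position and velocity, and hence on the same geodesic. Since $\gamma=\Gamma_c\hat u^0-W_c\hat u^\phi$,
\begin{equation}
\gamma-\gamma'=(\Gamma_c-\Gamma_p)\hat u^0+(W_c-\ell)|\hat u^\phi|+\rho|\hat u^r| .
\end{equation}
This is positive by \eqref{slow}, which proves the statement. Consequently, under any upper limit on the magnetization, every peak flux or fluence that a negative-energy plasmoid from these circular events attains is also attained in the plunging flow.

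The accelerated plasmoid of the twin, $u'_+=2\gamma'U_p-u$, differs from that of the circular event, so its escape must be checked. Since $E_-<\alpha/4$ and $\alpha^2\le4/26$, its energy satisfies $E'_+>2/\sqrt3-0.1>1$. In particular $\varepsilon'_+>0$.

Let $\Omega_{ph}=1/(r_{ph}^{3/2}+a)$ and $N=E-\Omega_{ph}L$. The vector $\partial_t+\Omega_{ph}\partial_\phi$ is null at $r_{ph}$, so every future-directed timelike vector there has $N>0$. This applies to the ISCO plunge, so $N_I>0$. It also shows that, if $N'_+\le0$, the right side of \eqref{pot} is negative somewhere in $[r_{ph},r_X)$. That expression is nonnegative at $r_h$ and at $r_X$. For $E>1$ it has at most two positive roots, by Descartes' rule. There is then no turning point beyond $r_X$, and the plasmoid escapes after at most one bounce.

From \eqref{EL} and \eqref{twin}, $N'_+\le-B_0\hat u^0-B_1|\hat u^\phi|$, where
\begin{equation}
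B_0=\alpha-2N_I\Gamma_p,\qquad B_1=(\Omega_{ph}-\omega)\sqrt{g_{\phi\phi}}-2N_I\ell .
\end{equation}
In view of \eqref{retro}, all twins at a given X-point extract energy provided that
\begin{equation}
B_1\ge0,\qquad 4\beta B_0+3B_1\ge0 .\label{esc}
\end{equation}
This sufficient condition involves only $a$ and $r_X$.

\subsection{A stronger signal at equal magnetization and field angle}

We now give both flows the same $\sigma$ and $\xi$, as in Ref.~\cite{ZHW}. Let $F_K$, $F_+$ and $F_-$ be the primary-image fluxes of the unsplit, accelerated and decelerated hotspots. Our second result is the following. \emph{If $r_X\ge r_{mb}$, then for compact hotspots seen face-on}
\begin{equation}
\max F_-^{\,p}>\max F_-^{\,c},\qquad F_K^{\,p}(r_X)<F_K^{\,c}(r_X),\qquad F_+^{\,p}(r_X)<F_+^{\,c}(r_X).\label{main}
\end{equation}
\emph{The maxima are over the whole light curve, and the argument $r_X$ refers to the moment of reconnection.}

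We first locate the peak for the circular flow. Its decelerated plasmoid has $L<0$ and starts with $u^r\le0$. Put $P=E-\omega L=\alpha\hat u^0$, which is positive and grows inward because $\omega$ does. The radial speed $v_r=|\hat u^r|/\hat u^0$ satisfies
\begin{equation}
v_r^2=1-\frac{\alpha^2+L^2\alpha^2/g_{\phi\phi}}{P^2}.
\end{equation}
By \eqref{Vp}, both $\alpha^2=r^2V$ and $\alpha^2/g_{\phi\phi}=r^4V/A$ increase with $r$. Thus $dv_r^2/dr<0$, and the plasmoid falls to the horizon without turning. Equations \eqref{flux} and \eqref{g} give its exact light curve,
\begin{equation}
F_-^{\,c}=F_0\,\frac{\alpha^{2-2m}\,(\alpha^4\mu)}{P^{3-m}\,(1+nv_r)^3}.
\end{equation}
During the fall the numerator decreases, by \eqref{mono}, and the denominator increases. The flux therefore decreases strictly, and $\max F_-^{\,c}=F_-^{\,c}(r_X)$. Since $\max F_-^{\,p}\ge F_-^{\,p}(r_X)$, it remains to compare fluxes at the X-point. There all hotspots share one ray, so $\mu$ cancels.

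Let $\delta\Gamma=\Gamma_c-\Gamma_p$ and $\delta W=W_c-W_p$. Equations \eqref{slow}, \eqref{gap} and \eqref{nb}, together with $d\Gamma=v\,dW$, give
\begin{equation}
0<v_p\,\delta W<\delta\Gamma<v_c\,\delta W,\qquad \delta\Gamma<n\rho .\label{chain}
\end{equation}
Also, \eqref{retro} for the circular event implies $x>v_c>v_p$. From \eqref{eject} and \eqref{g},
\begin{equation}
\begin{aligned}
\frac{\alpha}{\gamma}\left(\frac1{g_-^c}-\frac1{g_-^p}\right)
&=\delta\Gamma-x\,\delta W+n\rho\left(\frac{x}{v_p}-1\right)+ny(1-\cos\psi)\\
&>x\left(\frac{\delta\Gamma}{v_p}-\delta W\right)>0 .
\end{aligned}\label{diff}
\end{equation}
Thus $g_-^p>g_-^c$. The component $\hat u^0_-$ is also larger in the plunging flow, by $\gamma(x\,\delta W-\delta\Gamma)>0$. This proves the first inequality in \eqref{main} for both values of $m$.

For the unsplit hotspot, \eqref{chain} gives $\alpha/g_K^p=\Gamma_p+n\rho>\Gamma_c=\alpha/g_K^c$. For the accelerated one, $u_++u_-=2\gamma U$ gives $1/g_+=2\gamma/g_K-1/g_-$, so $g_+^p<g_+^c$. Both hotspots also have a smaller $u^t$ in the plunging flow, by \eqref{slow} and \eqref{eject}. This completes the proof of \eqref{main}.

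The physical reason is simple. The decelerated plasmoid is thrown against the bulk motion. In the plunging flow that motion is tilted inward, so the plasmoid is tilted outward, toward the escaping ray. Inequality \eqref{gap} guarantees that this Doppler gain outweighs the extra time dilation.

Some restriction on $r_X$ is needed in \eqref{diff}. For $\xi=0$ and $\sigma\to\infty$, its first line tends to $(\Gamma_c-W_c)-(1-n\sin\psi)(\Gamma_p-W_p)$. This becomes negative as $r_X\to r_{ph}$, where the energy of the circular orbit diverges.

\subsection{$a=0.94$, $r_X=1.6$ and $a=0.99$, $r_X=1.3$}

Both X-points of Ref.~\cite{ZHW} lie outside $r_{mb}$, which is $1.55$ and $1.21$ respectively. Table~\ref{tab} evaluates our formulas for the values $\sigma=20$ and $\xi=\pi/12$ used there. The plunging energies agree with those of Ref.~\cite{ZHW}. Condition \eqref{esc} holds at both points, so every twin there extracts energy. The last row follows from \eqref{flux} and \eqref{g}, using $n>\sqrt{1-9V}$, which exceeds $0.90$ and $0.95$ respectively.

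\begin{table}[h]
\caption{The two configurations of Ref.~\cite{ZHW}. Velocities are listed as $(\hat u^0,\hat u^r,\hat u^\phi)$.}
\label{tab}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline\hline
 & $a=0.94,\ r_X=1.6$ & $a=0.99,\ r_X=1.3$\\
\hline
$\hat u_-$, circular & $(2.096,-1.157,-1.433)$ & $(2.396,-1.157,-1.844)$\\
$\hat u_-$, plunging & $(2.225,-0.681,-1.867)$ & $(2.443,-0.807,-2.078)$\\
$\varepsilon_-$, plunging & $-0.54$ & $-1.25$\\
twin $(\sigma',\xi')$ of the circular event & $(14.1,\ 23.5^\circ)$ & $(17.4,\ 20.5^\circ)$\\
$(B_0,B_1,\beta)$ & $(-0.003,\ 0.102,\ 2.38)$ & $(0.029,\ 0.102,\ 5.75)$\\
face-on $\max F_-^{\,p}/\max F_-^{\,c}$ & $>1.35$ & $>1.29$\\
\hline\hline
\end{tabular}
\end{table}

The observer of Ref.~\cite{ZHW} has inclination $\theta_0=\pi/10$. \emph{In both configurations, $F_-^{\,p}(r_X)>F_-^{\,c}(r_X)$ still holds for every $\theta_0\le\pi/10$ and every azimuth.} To see this, let the ray have angular momentum $\lambda$ and Carter constant $\eta$. In Mino time $\tau$, the variable $w=\cos\theta$ obeys $(dw/d\tau)^2=(w_+^2-w^2)(Q^2+a^2w^2)$, where
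\begin{equation}
\eta=w_+^2Q^2,\qquad \lambda^2=(1-w_+^2)(Q^2+a^2),\qquad w_+\ge\cos\theta_0 .
\end{equation}
Setting $w=w_+\sin\chi$ gives $d\chi/d\tau\ge Q$. A primary ray ends at $\chi\le\pi/2+\theta_0$, so its total Mino time is at most $3\pi/(5Q)$.

The radial potential satisfies $R\le(r^2+a^2-a\lambda)^2\le(r^2+C)^2$, with $C=1+\max(0,-\lambda)$. The Mino time is therefore at least
\[
\int_{1.6}^\infty\frac{dr}{r^2+C}\ge\frac{1}{1.6\,(1+C/7.68)},
\]
by Jensen's inequality in $1/r$. For $\lambda\ge0$, the two bounds give $Q<3.41$ and $\lambda<1.1$. For $\lambda<0$, using $|\lambda|\le0.31(Q+1)$, they give $Q<4.03$.

In terms of the equatorial functions $V$ and $\omega$,
\begin{equation}
\frac{R}{A(1-\omega\lambda)^2}=1-\frac{V(\eta+\lambda^2r^2/g_{\phi\phi})}{(1-\omega\lambda)^2}\ge1-\frac{V(Q^2+0.1)}{(1-\omega\lambda)^2}.
\end{equation}
For $r\le r_X$, the pair $(V,\omega)$ is bounded above by $(0.021,0.351)$ in the first configuration and by $(0.010,0.434)$ in the second. The right side then exceeds $0.34$. The ray has no turning point at $r\le r_X$, so it is emitted outward. At $r_X$ the left side is the square of the radial direction cosine $n_r$. Hence $n_r>0.58$, while $n_\phi=\alpha\lambda/[\sqrt{g_{\phi\phi}}(1-\omega\lambda)]<0.17$.

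On a fixed ray, $1/g$ is proportional to $\hat u^0-n_r\hat u^r-n_\phi\hat u^\phi$. By Table~\ref{tab}, the circular value of this expression exceeds the plunging value by
\begin{equation}
-0.13+0.48\,n_r-0.43\,n_\phi\qquad\text{and}\qquad-0.05+0.35\,n_r-0.23\,n_\phi ,
\end{equation}
with coefficients rounded to two decimals. Both are larger than $0.05$. The plunging plasmoid thus has the larger $g$. It also has the larger $u^t$, which proves the claim.

\subsection{An exact signature of negative energy}

Brightness at the X-point cannot by itself establish negative energy. The face-on flux is unchanged under $\hat u^\phi\to-\hat u^\phi$, which turns a plasmoid of negative energy into one of positive energy. The motion of the image does decide the question.

Let $(b,\vartheta)$ be the polar coordinates of the face-on primary image, with $\vartheta$ increasing in the sense of the spin. For known mass, spin and distance, $b$ determines $r$ through \eqref{lens}. With a suitable origin of $\vartheta$,
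\begin{equation}
\vartheta=\phi+\Phi(r),\qquad \Phi(r)=\int_r^\infty\frac{2ar'\,dr'}{\Delta(r')\sqrt{A(r')-\Delta(r')\,q(r)^2}} .
\end{equation}
Let a dot denote the derivative with respect to arrival time. Along the worldline, arrival time advances at the rate $1/g=u^t-k_ru^r$ per unit proper time, with $k_r=n\sqrt A/\Delta$. Hence $gu^t=1+k_r\dot r$ and $gu^\phi=\dot\vartheta-\Phi'\dot r$. Substituting these into $E=(1-2/r)u^t+(2a/r)u^\phi$, we find
\begin{equation}
E<0\quad\Longleftrightarrow\quad 2a\left(\dot\vartheta-\Phi'\dot r\right)<(2-r)\left(1+\frac{n\sqrt A}{\Delta}\,\dot r\right).\label{test}
\end{equation}
This criterion holds for any compact equatorial hotspot in the ergosphere and for every $a<1$. It does not involve the emissivity, $\sigma$, $\xi$ or the bulk flow, and it does not assume geodesic motion. Since $\varepsilon_-<E_-$, it also certifies $\varepsilon_-<0$ whenever it is satisfied.

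\section{Conclusion}

We have compared analytically the hotspot signals of the Comisso-Asenjo process in the plunging and circular flows, for $a\le0.998$ and $0\le\xi\le\pi/2$. The plunging flow reproduces every negative-energy light curve of the circular flow at a lower magnetization, for any observer and hotspot size. At equal parameters, and wherever the circular orbit is bound, it gives a higher face-on peak for a compact decelerated hotspot and dimmer competing hotspots at the X-point. The energetic advantage of the plunging region \cite{CHLS,SYC} therefore carries no intrinsic observational penalty. In either flow, Eq.~\eqref{test} decides whether a plasmoid has negative energy.

The equal-parameter comparison concerns the primary image in the compact limit. Off the axis, we have established it only at the moment of ejection and for the two configurations above. The simulations of Ref.~\cite{ZHW} use an inclined observer, all image orders and a width $s=0.2$ comparable to $r_X-r_h$. We have not repeated them. Our results show that the ordering found there does not extend to a general preference for circular orbits. It remains open to compare the flows at equal parameters for extended hotspots and negative field angles, and to include the magnetospheric constraints discussed in Ref.~\cite{Wan}.

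\end{document}
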